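\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\k}{\Bbbk}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\hom}{\mathrm{Hom}}
\newcommand{\wP}{\widetilde{\P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\add}{add}
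\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sch}{Sch}

\title[Monoidal derived equivalences]{Monoidal derived equivalences and derivatives of non-additive functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Touz\'e proved that Ringel duality for strict polynomial functors over a PID is a shifted Dold--Puppe derivation. We prove that the same holds, prime by prime, for every monoidal autoequivalence of the derived category, and we compute the group of these autoequivalences. We also classify the monoidal categories which are derived equivalent to the category of strict polynomial functors.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to show that the simplicial description of Ringel duality is forced by one formal property: Ringel duality is a derived autoequivalence which respects tensor products.

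Dold and Puppe \cite{DP} defined the derived functors $L_iF(V;n)$ of a non-additive functor $F$ by evaluating $F$ on a simplicial model of $K(V,n)$. For symmetric powers one obtains the homology of Eilenberg--Mac Lane spaces. Ringel duality comes from the tilting theory of Schur algebras \cite{Do}. Cha{\l}upnik \cite{Ch} formulated it for the category $\P$ of strict polynomial functors of Friedlander and Suslin \cite{FS}.

Let $\k$ be a PID, and equip $\DD=\DD^b(\P)$ with the tensor product $(F\otimes G)(V)=F(V)\otimes G(V)$. Ringel duality $\Theta$ is a monoidal autoequivalence of $\DD$. So is the functor $\Sigma$ which suspends $d$ times in polynomial degree $d$. The main theorem of Touz\'e \cite[Section 5]{T1} is an isomorphism of monoidal triangle functors
$$L(-;n)\simeq\Sigma^n\circ\Theta^n\qquad(n\ge1).\eqno(*)$$
Krause \cite{Kr} then constructed $\Theta$ over all commutative rings, and showed that $\Theta^{-2}$ is the Serre functor over a field. Recently Touz\'e \cite{T2} proved a universal property of the abelian category $\P$, by which exact tensor functors to suitable targets are determined by the image of the identity functor $I$. This does not carry over to $\DD$, since $\Theta^2$ fixes $I$.

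\subsection*{Main result.}
We replace $\Theta^n$ by an arbitrary $\k$-linear monoidal triangle autoequivalence $\Phi$ of $\DD$. We do not assume that $\Phi$ is symmetric, that it is compatible with the internal $\hom$, or that it comes from a functor on chain complexes. Put $L(-;0)=\Id$ and $L(-;-n)=L(-;n)^{-1}$.

If $\k$ has characteristic $p>0$, there are unique integers $a,n$ such that
$$\Phi\simeq\Sigma^{a-n}\circ L(-;n)$$
as monoidal triangle functors. The isomorphism is unique up to a unit of $\k$. Formula $(*)$ is the case $\Phi=\Theta^n$.

If $\k=\Z$, the same formula holds after localization at each prime $p$, with an integer $n=n_p$ which may depend on $p$. The only constraint is that all the $n_p$ have the same parity. Theorem \ref{thm-main} gives the statement for every PID.

The proof uses $(*)$, and it goes through a classification of all monoidal derived equivalences, whatever their target. Over a field of characteristic $p$ the answer is as follows.
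\begin{enumerate}
\item The bounded t-structures on $\DD$ with monoidal heart correspond bijectively to the sequences of integers $(h_1,h_p,h_{p^2},\dots)$. The heart contains the shifted Frobenius twists $I^{(r)}[h_{p^r}]$.
\item Every such heart is monoidally derived equivalent to $\P$.
\item Two hearts are monoidally equivalent if and only if their sequences differ by $(m p^r+n)_{r\ge0}$ for some integers $m,n$.
\end{enumerate}
Thus the height $n$ of Dold and Puppe is a constant sequence among uncountably many possible heights. In its tilting form, the classification by heights holds over every commutative ring with connected spectrum (theorem \ref{thm-heights}).

We know of no earlier classification of this kind in the literature, but several ideas are borrowed. Our heights are analogues of the perversity functions of Chuang and Rouquier \cite{CR}, and of the marks used by Miller \cite{Mi} for endotrivial complexes and for Rickard's endosplit resolutions. They are realized by silting reduction \cite{AI,IY}. The need to work without chain level models is an instance of Rickard's question on standard equivalences \cite{Ri,CY}. Our treatment of it is inspired by Orlov's ample sequences \cite{Or}.

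\subsection*{Organization of the paper.}
Section \ref{sec-str} contains recollections. Section \ref{sec-heights} introduces heights and proves the classification. Section \ref{sec-ext} shows that a monoidal autoequivalence is determined by its restriction to projective functors. In section \ref{sec-main} we prove the main theorem, using the Steenrod algebra to decide which heights come from autoequivalences. Section \ref{sec-app} gives applications.

\section{Strict polynomial functors and their derived categories}\label{sec-str}

\subsection{Conventions}
We refer to \cite{FS,T1,Kr} for the basic theory. The ground ring $\k$ is commutative with connected spectrum. The objects of $\P$ have finitely generated projective values. Let $\Y=\bigoplus_d\Y_d$ be the subcategory of projectives, that is, of summands of finite sums of the functors $\Gamma^\lambda=\bigotimes_i\Gamma^{\lambda_i}$. We put
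$$\DD=\KK^b(\Y)=\textstyle\bigoplus_{d\ge0}\DD_d.$$
If $\k$ is a PID, then $\DD\simeq\DD^b(\P)\simeq\DD^b(\wP)$, where $\wP$ is the abelian category of functors with finitely generated values \cite[Section 7]{T1}. Our suspension $[1]$ raises homological degrees by one; it is written $[-1]$ in \cite{T1}. Thus $\Sigma X=X[d]$ for $X\in\DD_d$.

The complex $\RHom(X,Y)$ is perfect over $\k$ and commutes with base change. So we can check on the residue fields $\kappa(\p)$ that it has no positive cohomology, or that it is a projective module in degree zero.

The Schur functor $\Sch=\RHom(\otimes^d,-)$ takes tensor products to induction products of representations of symmetric groups. It identifies $\Y_d$ with the category of \emph{Young modules}, by which we mean the summands of finite sums of the modules $\k[\Si_d/\Si_\lambda]$.

A \emph{monoidal autoequivalence} is a $\k$-linear triangle autoequivalence $\Phi$ of $\DD$ with a strong monoidal structure, whose constraint $\Phi X\otimes\Phi Y\simeq\Phi(X\otimes Y)$ commutes with suspension in each variable. Isomorphisms between them must respect the triangle and monoidal structures.

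\begin{lemma}\label{lm-degree}
A monoidal autoequivalence preserves each $\DD_d$.
\end{lemma}
\begin{proof}
It preserves the thick subcategory $\DD_0$ generated by the unit, hence its orthogonal $\DD_{>0}$. It now suffices to see that, for $d\geq 1$, $\DD_{\ge d}$ is the smallest direct factor of $\DD$ containing the $d$-fold tensor products of objects of $\DD_{>0}$. Such a factor contains $\otimes^e$ for $e\ge d$. Each $\Gamma^\lambda$ of degree $e$ embeds in $\otimes^e$, so its component in the complementary factor is zero.
\end{proof}

\subsection{Decomposable complexes}\label{subsec-dec}
Let $\delta X$ be the complex of bifunctors $(V,W)\mapsto X(V\oplus W)$, and let $\delta_{a,b}X$ be its part of bidegree $(a,b)$. The functor $\delta$ preserves projectives and tensor products. The sum-diagonal adjunctions (see \cite[Section 1]{FFSS}) read
\begin{equation}\label{eq-adj}
\begin{aligned}
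\RHom(X\otimes Y,Z)&\simeq\RHom(X\boxtimes Y,\delta Z),\\
\RHom(Z,X\otimes Y)&\simeq\RHom(\delta Z,X\boxtimes Y).
\end{aligned}
\end{equation}
Moreover $\RHom$ between external products satisfies the K\"unneth formula.

For $d\ge1$, let $\NN_d\subset\DD_d$ be the thick subcategory generated by the products $X\otimes Y$ of complexes of positive degrees. It is generated by the $\Gamma^\lambda$ with $\lambda\ne(d)$. Put $\QQ_d=\DD_d/\NN_d$. The exact Koszul complexes give isomorphisms
\begin{equation}\label{eq-kos}
S^d\simeq\Lambda^d[d-1]\simeq\Gamma^d[2d-2]\quad\text{in }\QQ_d.
\end{equation}

Let $\nu_d$ be the gcd of the $\binom di$ for $0<i<d$. It equals $0$ if $d=1$, it equals $p$ if $d>1$ is a power of a prime $p$, and it equals $1$ otherwise. The composite $\Gamma^d\to\Gamma^i\otimes\Gamma^{d-i}\to\Gamma^d$ is multiplication by $\binom di$, so $\nu_d$ kills the identity of $\Gamma^d$ in $\QQ_d$. For $P\in\Y_d$ put
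$$\lin P=\mathrm{coker}\Big(\bigoplus_{0<i<d}\hom(\Gamma^i\otimes\Gamma^{d-i},P)\to\hom(\Gamma^d,P)\Big).$$
Then $\lin\Gamma^d=\k/\nu_d$, and $\lin\Gamma^\lambda=0$ for $\lambda\ne(d)$. We obtain a triangle functor $\lin$ from $\QQ_d$ to perfect complexes over $\k/\nu_d$, compatible with base change.

Assume that $\k$ is a field, and let $\Ad_d\subset\DD_d$ be the right orthogonal of $\NN_d$. If $\nu_d\ne0$ in $\k$, then $\Ad_d=0$. If $\nu_d=0$ in $\k$, write $I_d=I$ for $d=1$ and $I_d=I^{(r)}$ for $d=p^r$. In this case $\Gamma^d$ is the projective cover of $I_d$, and the other indecomposable projectives lie in $\NN_d$. So $\Ad_d$ consists of the complexes whose homology has no composition factor other than $I_d$. We also have
\begin{equation}\label{eq-lin}
\RHom(X,I_d)\simeq(\lin X)^\vee,\qquad\RHom(I_d,\NN_d)=0.
\end{equation}
The first isomorphism is given by composition and is checked on the $\Gamma^\lambda$. The second follows from \eqref{eq-adj}, because $I_d$ is additive.

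\subsection{Silting subcategories}
We write $\add X$ for the summands of finite sums of copies of $X$. A full subcategory $\T$, closed under finite sums and summands, is \emph{presilting} if $\hom(\T,\T[i])=0$ for $i>0$. It is \emph{silting} if it also generates the ambient category as a thick subcategory. We use the following facts.
\begin{enumerate}
\item[(S1)] Let $\T$ be presilting. Every object $N$ of the thick subcategory generated by $\T$ fits in a triangle $N'\to N\to N''$, where $N'$ is an iterated extension of objects of the $\T[i]$ with $i\le0$, and $N''$ of objects of the $\T[i]$ with $i>0$ \cite[Section 2]{IY}.
\item[(S2)] Let $\T$ be silting. If $\hom(X,\T[i])=0=\hom(\T,X[i])$ for all $i>0$, then $X\in\T$ \cite[Section 2]{IY}. In particular, a silting subcategory of $\DD_d$ has the form $\add T$.
\item[(S3)] Over a field, a silting subcategory $\add T$ of $\DD_d$ defines a bounded t-structure, and is determined by it. The heart consists of the $X$ with $\RHom(T,X)$ concentrated in degree zero. It is equivalent to the category of finite dimensional modules over $\mathrm{End}(T)$ \cite{KY}.
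\end{enumerate}
The next lemma is part of silting reduction \cite{IY}. We recall the proof, since we make no finiteness assumption.

\begin{lemma}\label{lm-red}
Let $\add U$ be presilting and generate $\NN_d$. Assume that $\hom(X,U[i])=0=\hom(U,X[i])$ for $i>0$. Then $\hom_\DD(X,X[i])\to\hom_{\QQ_d}(X,X[i])$ is bijective for $i>0$.
\end{lemma}
\begin{proof}
For $N\in\NN_d$, every map $X\to N$ lifts to the object $N'$ of (S1), and $\hom(N',X[i])=0$ for $i>0$. This gives injectivity. Now take a roof $X\to Y\leftarrow X[i]$ whose second arrow has cone $N\in\NN_d$. The map $N'\to N$ lifts to $Y$, and $X\to Y\to N$ lifts to $N'$. After subtracting $X\to N'\to Y$, which is zero in $\QQ_d$, the map $X\to Y$ lifts to $X[i]$.
\end{proof}

\section{Heights}\label{sec-heights}

\subsection{The classification theorem}
We call a subcategory of $\DD$ \emph{monoidal} if it contains $\k$ and is stable under $\otimes$.

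\begin{definition}
A \emph{height} is a family $h=(h_d)_{d\ge1}$ of locally constant functions $h_d:\mathrm{Spec}(\k/\nu_d)\to\Z$, each of constant parity. A silting subcategory $\T=\bigoplus\T_d$ \emph{has height} $h$ if $\lin T\otimes\kappa(\p)$ has homology only in degree $h_d(\p)$, for all $T\in\T_d$ and all primes $\p$ containing $\nu_d$.
\end{definition}

Since $\T_d$ generates $\DD_d$, a silting subcategory has at most one height. Over a field of characteristic $p$, a height is a sequence of integers $h_1,h_p,h_{p^2},\dots$. Over $\Z$, it consists of one integer for $d=1$ and one for each prime power.

\begin{theorem}\label{thm-heights}
Let $\k$ be a commutative ring with connected spectrum.
\begin{enumerate}
\item Every monoidal silting subcategory of $\DD$ has a height, and every height $h$ belongs to exactly one such subcategory $\T^h$. Its part $\T^h_d$ depends only on $h_1,\dots,h_d$.
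\item For $T,T'\in\T^h$, the complex $\RHom(T,T')$ is a projective module in degree zero. The inclusion of $\T^h$ extends to a symmetric monoidal triangle equivalence $\KK^b(\T^h)\simeq\DD$.
\item If $\k$ is a field, the bounded t-structures on $\DD$ with monoidal heart are exactly those defined by the $\T^h$. We denote their hearts by $\HH^h$.
\end{enumerate}
\end{theorem}

\subsection{Two lemmas}
\begin{lemma}\label{lm-delta}
Let $\add T_a$, $\add T_b$ and $\add T_{a+b}$ be silting in $\DD_a$, $\DD_b$ and $\DD_{a+b}$. If $T_a\otimes T_b\in\add T_{a+b}$, then $\delta_{a,b}T_{a+b}\in\add(T_a\boxtimes T_b)$.
\end{lemma}
\begin{proof}
By the K\"unneth formula, $\add(T_a\boxtimes T_b)$ is silting among perfect complexes of bifunctors of bidegree $(a,b)$. Apply (S2), using both adjunctions \eqref{eq-adj}.
\end{proof}

\begin{lemma}\label{lm-t}
Let $\k$ be a field and let $U$ generate $\NN_d$. Consider the bounded t-structures on $\DD_d$ for which $\RHom(U,-)$ is t-exact. If $\nu_d\ne0$ in $\k$, there is at most one. If $\nu_d=0$ in $\k$, the heart of each one meets $\Ad_d$ in $(\P\cap\Ad_d)[j]$ for some integer $j$, and $j$ determines the t-structure.
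\end{lemma}
\begin{proof}
As the kernel of a t-exact functor, $\Ad_d$ is stable under truncation. An object $X$ lies in $\DD_d^{\le0}$ if and only if $\RHom(U,X)$ has no positive cohomology and $\hom(X,\Ad_d\cap\DD_d^{\ge1})=0$. Indeed, the first condition says that $\tau^{\ge1}X\in\Ad_d$. So the t-structure is determined by its restriction to $\Ad_d$.

Let $X,Y$ be nonzero objects of $\Ad_d$ lying in the heart. Let $i$ be the lowest degree of the usual homology of $X$, and $j$ the highest degree for $Y$. Then $\hom(X,Y[i-j])=\hom(H_iX,H_jY)$. This is nonzero, because $I_d$ is the only composition factor. Hence $i\ge j$ for all such pairs, and the heart of $\Ad_d$ lies in a single $(\P\cap\Ad_d)[j]$. Nested hearts of bounded t-structures are equal.
\end{proof}

\subsection{Proof of theorem \ref{thm-heights}}

\mbox{}

\medskip
{\bf Step 1. Construction.} Fix $h$ and put $T_0=\k$. Assume that we have silting subcategories $\add T_a\subset\DD_a$ for $a<d$, with $T_a\otimes T_b\in\add T_{a+b}$ whenever $a+b<d$. Put
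$$U=\textstyle\bigoplus_{0<a<d}T_a\otimes T_{d-a}.$$
This object generates $\NN_d$. Since $\delta$ preserves tensor products, lemma \ref{lm-delta} gives $\delta_{a,d-a}U\in\add(T_a\boxtimes T_{d-a})$ for $0<a<d$. By \eqref{eq-adj}, $\add U$ is presilting.

Let $e_j\in\k/\nu_d$ be the idempotent of the locus $h_d=j$. In the idempotent completion of $\QQ_d$ put
$$G=\textstyle\bigoplus_je_j\Gamma^d[j].$$
Lemma \ref{lm-red}, applied to the sum of the $\Gamma^\lambda$ with $\lambda\ne(d)$, shows that $\Gamma^d$ has no positive self-extensions in $\QQ_d$. The $e_j$ act as scalars, so there are no morphisms of any degree between distinct summands of $G$. Thus $G$ is a generator without positive self-extensions. By the parity condition, its class in $K_0$ is $\pm[\Gamma^d]$. Membership in a dense triangulated subcategory is detected by $K_0$ \cite[Thm 2.1]{Th}. So we may represent $G$ by an object of $\DD_d$.

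We now modify this object without changing its image in $\QQ_d$. If $\RHom(U,G)$ has positive cohomology, its top cohomology $\hom(U[-i],G)$ is finitely generated. Choose generators, and replace $G$ by the cone of the resulting map $U^{\oplus s}[-i]\to G$. Since $\add U$ is presilting, this lowers the top degree. After finitely many steps, $\hom(U,G[i])=0$ for all $i>0$. Dually, taking fibres of maps $G\to U^{\oplus s}[i]$ with $i>0$, we reach $\hom(G,U[i])=0$ for all $i>0$. This second process preserves the first vanishing, because it only extends $G$ by copies of $U[i-1]$ with $i-1\ge0$.

By lemma \ref{lm-red}, $T_d=U\oplus G$ defines a silting subcategory of $\DD_d$. It contains the required tensor products, and $\lin T_d\simeq\bigoplus_j e_j(\k/\nu_d)[j]$. By induction we obtain a monoidal silting subcategory $\T^h$ of height $h$.

\medskip
{\bf Step 2. Negative extensions, over a field.} Equip $\DD_d$ with the t-structure of $T_d$. We show by induction on $d$ that $T_d$ lies in the heart. By lemma \ref{lm-delta}, \eqref{eq-adj} and the induction hypothesis, $\RHom(U,T_d)$ is concentrated in degree zero. So $\tau^{\le-1}T_d\in\Ad_d$. Suppose that this truncation is nonzero. By \eqref{eq-lin}, the integer of lemma \ref{lm-t} is $h_d$. Hence there is a nonzero map $I_d[h_d+i]\to T_d$ for some $i>0$. But $\RHom(I_d,-)$ factors through $\QQ_d$, where $T_d\simeq\Gamma^d[h_d]$. So this map lies in $\Ext^{-i}(I_d,\Gamma^d)=0$, a contradiction.

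Lemma \ref{lm-delta} and the second adjunction in \eqref{eq-adj} also show that the heart $\HH^h$ is monoidal.

\medskip
{\bf Step 3. Uniqueness, over a field.} Take a bounded t-structure on $\DD$ which either comes from a monoidal silting subcategory, or has a monoidal heart. It splits according to degrees, and it is standard in degree zero. Assume that in degrees $a<d$ it is defined by the objects $T_a$ of step 1, for some $h_1,\dots,h_{d-1}$.

We claim that $\RHom(U,-)$ is t-exact. In the silting case, $U$ belongs to the silting subcategory and the claim is clear. In the other case we use the Serre functor $\mathbb S=\Theta^{-2}$ \cite{Kr}, which is monoidal. By step 2, the objects $T_a$ and $\mathbb ST_a$ lie in the heart for $a<d$. Hence so do $U$ and $\mathbb SU$. For $X$ in the heart,
$$\hom(U,X[i])\simeq\hom(X,\mathbb SU[-i])^\vee$$
therefore vanishes for $i\ne0$. This proves the claim.

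By lemma \ref{lm-t}, the t-structure on $\DD_d$ is the one defined by $T_d$, for a unique choice of $h_d$. Together with (S3), this proves (1) and (3) over fields.

\medskip
{\bf Step 4. Arbitrary rings.} Let $\T$ be monoidal silting, with $\T_d=\add T$. Its base changes to the residue fields generate monoidal silting subcategories. By step 3, each fibre of the perfect complex $\lin T$ is nonzero and is concentrated in one degree $h_d(\p)$. Hence $h_d$ is locally constant.

Over a field the $\Gamma^\lambda$ form a basis of $K_0(\DD_d)$, and the Euler characteristic of $\lin T$ is the coefficient of $\Gamma^d$ in the class of $T$. This coefficient is determined by the formal character of $T$. As $\mathrm{Spec}\,\k$ is connected, it does not depend on $\p$. Its sign is $(-1)^{h_d(\p)}$, so $h$ is a height.

Now $\T$ and $\T^h$ agree over all residue fields. By step 2, every $\RHom$ between objects of $\T\cup\T^h$ is a projective module in degree zero. By (S2), $\T=\T^h$.

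Finally, $\T^h$ is the heart of a bounded weight structure on the stable $\infty$-category of bounded complexes over $\Y$, and this weight structure is compatible with $\otimes$. By Aoki's theorem \cite{Ao}, the weight complex functor $\DD\to\KK^b(\T^h)$ of such a weight structure is symmetric monoidal. It is the identity on $\T^h$, and $\hom(\T^h,\T^h[i])=0$ for $i\ne0$ on both sides. So it is an equivalence. \qed

\section{Extension of isomorphisms}\label{sec-ext}

In this section $\k$ is a PID. A morphism is \emph{torsion} if a positive integer kills it. The phrase `for sufficiently divisible $N$' means `for all positive multiples $N$ of some positive integer'.

\begin{theorem}\label{thm-ext}
Let $\Phi$ be a monoidal autoequivalence of $\DD$. Every monoidal natural isomorphism $\eta_P:P\to\Phi P$, $P\in\Y$, extends uniquely to an isomorphism of monoidal triangle functors $\Id\simeq\Phi$.
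\end{theorem}

The difficulty is that cones are not functorial. We remove the resulting ambiguity by tensoring with a large symmetric power.

\subsection{Detection of torsion morphisms}
Fix $N$. For $Z\in\DD$, let $\partial Z$ be the part of $V\mapsto Z(V\oplus\k)$ which has degree $N$ in the second summand. If $B\in\DD_N$, then $X\otimes B(\k)$ is a natural direct summand of $\partial(X\otimes B)$. Applying $\partial$ and taking the component between these summands, we obtain a linear map
$$\pi:\hom(X\otimes S^N,Y\otimes S^N)\to\hom(X,Y).$$
It commutes with suspension, and it satisfies
$$\pi(g\otimes1)=g,\quad\pi\big((g\otimes1)c(g'\otimes1)\big)=g\pi(c)g',\quad\pi(g\otimes c)=g\otimes\pi(c).$$

\begin{lemma}\label{lm-detect}
Let $X,X',Y\in\DD$. For sufficiently divisible $N$ there is a morphism $f:Y\otimes S^N\to M[m]$, with $M\in\P$, which has the following property. If $c:X\otimes S^N\to X'\otimes Y\otimes S^N$ is torsion and $(1\otimes f)c=0$, then $\pi(c)=0$.
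\end{lemma}
\begin{proof}
The $\k$-module $E=\hom(X,X'\otimes Y)$ is finitely generated. Choose an integer $e\ge1$ killing all its torsion morphisms. Then $eE$ contains no nonzero torsion morphism, so it suffices to obtain $\pi(c)\in eE$. Represent $X,X',Y$ by complexes of projectives in degrees between $-m$ and $m$. Let $N>3m$ be a multiple of $e$.

Let $P$ be a bounded projective resolution of $Y\otimes S^N$, and let $M=\mathrm{coker}(P_{m+1}\to P_m)$. The values of $Y\otimes S^N$ have Tor-amplitude at most $m$. So $M\in\P$, and the brutal truncation gives a triangle
$$P_{<m}\to Y\otimes S^N\xrightarrow{f}M[m].$$
If $(1\otimes f)c=0$, then $c$ factors through $X'\otimes P_{<m}$. This is a complex of projectives in degrees less than $2m$.

Over $\Z$, let $J$ be the image of the canonical map $\Gamma^N\to S^N/e$. Then $J(\Z)=\Z/e$. On the weight $\lambda$ this map is multiplication by the multinomial coefficient $\binom N\lambda$. As $e$ divides $N$, no weight of $J$ has an entry equal to $1$. So each composition factor $C$ of $J$, which is a simple functor over some $\mathbb F_p$, has Eilenberg--Mac Lane degree at most $N/2$. So does its dual $C^\sharp$. By duality and $(*)$,
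$$\Ext^i_{\P_{\mathbb F_p}}(C,\Gamma^{N,V})\simeq L_{2N-i}C^\sharp(V^\vee;2),$$
where $\Gamma^{N,V}=\Gamma^N\hom(V,-)$. For a functor of Eilenberg--Mac Lane degree at most $s$, the derived functors $L_j(-;n)$ vanish on free modules when $j>ns$ \cite[4.22, 4.23]{DP}. Hence these groups vanish for $i<N$. For $Q$ projective over $\Z$ we have $\Ext^{i}_{\wP_\Z}(C,Q)\simeq\Ext^{i-1}_{\P_{\mathbb F_p}}(C,Q/p)$, so $\Ext^i_{\wP_\Z}(J,Q)=0$ for $i\le N$.

Let $J_\k\in\DD_N$ be the derived base change of $J$. Then $\hom(J_\k,Q[i])=0$ for $Q\in\Y$ and $i<N$. By \eqref{eq-adj} and the K\"unneth formula,
$$\hom(X\otimes J_\k,Q[i])=0\qquad(Q\in\Y,\ i<N-m).$$

Write $-/e$ for the tensor product with the cone of $e:\k\to\k$. The composite
$$X\otimes J_\k\to(X\otimes S^N)/e\xrightarrow{c/e}(X'\otimes Y\otimes S^N)/e$$
factors through a complex of projectives in degrees at most $2m$. So it is zero. Apply $\partial$ and restrict to the summand $X\otimes J_\k(\k)=X/e$. We find $\pi(c)/e=0$, whence $\pi(c)\in eE$.
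\end{proof}

\subsection{Proof of theorem \ref{thm-ext}}
We suppress the monoidal and suspension constraints of $\Phi$ from the notation. Since $\Phi$ preserves $\Y$, it restricts to an exact autoequivalence of $\wP$. We extend $\eta$ to $\wP$ by projective presentations. Then $\eta_{M\otimes M'}=\eta_M\otimes\eta_{M'}$ whenever one of $M,M'$ lies in $\P$.

\medskip
{\bf Step 1. Admissible maps.} Call $u:Z\to\Phi Z$ \emph{admissible} if
$$\Phi(f)\,u=\eta_M[m]\,f\quad\text{for all }f:Z\to M[m],\ M\in\wP,\ m\in\Z.$$
We show that every bounded complex of projectives $Z$ has an admissible map, by the usual induction on brutal truncations (compare \cite{CY}). We construct maps $u_j:Z_{\le j}\to\Phi Z_{\le j}$ such that $(u_{j-1},u_j,\eta[j])$ is a morphism from the triangle $Z_{\le j-1}\to Z_{\le j}\to Z_j[j]$ to its image under $\Phi$.

Given $u_{j-1}$, we need the square formed with $Z_j[j-1]\to Z_{\le j-1}$ to commute. Since $\hom(Z_j[j-1],\Phi Z_{\le j-2})=0$, we may check this after projecting to $\Phi Z_{j-1}[j-1]$. There it is the naturality of $\eta$ with respect to the differential. So $u_j$ exists.

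The last $u_j$ is admissible. Indeed, a map $Z\to\Phi M[m]$ is determined by its restriction to $Z_{\le m}$, and the restriction of $f$ to $Z_{\le m}$ factors through $Z_m[m]$.

\medskip
{\bf Step 2. The theorem modulo torsion.} We work in $\DD\otimes\Q$, which is zero if $\k$ has positive characteristic. Otherwise the Schur algebras over $\k\otimes\Q$ are products of matrix algebras over this PID. So every object is a sum of shifts of objects $F$ and $F/t^a$, with $F\in\P$ and $t$ a prime element of $\k$. It follows that admissible maps are unique and natural in $\DD\otimes\Q$. They define the only triangle isomorphism $\eta^\Q$ extending $\eta$.

We check that $\eta^\Q$ is monoidal. The natural endomorphism
$$\tau_{X,Y}=(\eta^\Q_{X\otimes Y})^{-1}(\eta^\Q_X\otimes\eta^\Q_Y)-1$$
of $X\otimes Y$ commutes with suspensions, and it vanishes if $X$ or $Y$ lies in $\P$. There remains the case $X=F/t^a$, $Y=F'/t^b$. We treat $a\ge b$, the other case being symmetric. By naturality along $F\to X\to F[1]$, the map $\tau_{X,Y}$ is zero on homology. So it is a class in $\Ext^1(H_0,H_1)$, where $H_i=H_i(X\otimes Y)$. The same holds with $a+b$ in place of $a$. After tensoring with $Y$, the projection $F/t^{a+b}\to F/t^a$ is bijective on $H_0$ and zero on $H_1$. Naturality along this projection gives $\tau_{X,Y}=0$.

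\medskip
{\bf Step 3. Approximate extensions.} Identify $\Phi S^N$ with $S^N$ by $\eta$. Choose admissible maps $u_X:X\otimes S^N\to\Phi X\otimes S^N$, and put $\eta^N_X=\pi(u_X)$. Modulo torsion, $u_X=\eta_X^\Q\otimes1$ and $\eta^N_X=\eta^\Q_X$. We claim that each of the following identities holds for sufficiently divisible $N$, depending on the objects involved:
\begin{enumerate}
\item[(a)] $\Phi(g)\eta^N_X=\eta^N_Yg$ for $g:X\to Y$;
\item[(b)] $\eta^N_{X[1]}=\eta^N_X[1]$;
\item[(c)] $\eta^N_F=\eta_F$ and $\eta^N_{F\otimes X}=\eta_F\otimes\eta^N_X$ for $F\in\P$.
\end{enumerate}
As $\Phi$ is full, every map $\Phi Z\to M[m]$ with $M\in\P$ has the form $\eta_M^{-1}[m]\Phi(f)$. So in lemma \ref{lm-detect} it suffices to test against the maps $\Phi(f)$.

For (a), the map $c=(\Phi g\otimes1)u_X-u_Y(g\otimes1)$ is torsion. By admissibility it is killed by $\Phi(f)$ for all $f:Y\otimes S^N\to M[m]$. Lemma \ref{lm-detect} for the triple $(X,\k,\Phi Y)$ gives $\pi(c)=0$.

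The case $g=1$ shows that $\eta^N_X$ is independent of the choice of $u_X$. Since $u_X[1]$ is admissible, (b) follows.

For (c), admissibility forces $u_F=\eta_F\otimes1$. The map $c=u_{F\otimes X}-\eta_F\otimes u_X$ is torsion. For $f:X\otimes S^N\to M[m]$, composing either of its two terms with $1\otimes\Phi(f)$ gives $\eta_F\otimes(\eta_M[m]f)$. Lemma \ref{lm-detect} for $(F\otimes X,\Phi F,\Phi X)$ gives $\pi(c)=0$.

\medskip
{\bf Step 4. The extension.} Fix $X$. Apply lemma \ref{lm-detect} to $(X,\k,\Phi X)$ and to maps $c=g\otimes1$, and reorder the factors. We get a symmetric power $S$ and a map $f:S\otimes\Phi X\to M[m]$ such that a torsion map $g:X\to\Phi X$ vanishes as soon as $f(1\otimes g)=0$. Identifying $\Phi S$ with $S$ and $\Phi M$ with $M$, write $f=\Phi(f_0)$. By (a), (b) and (c),
$$f\circ(1\otimes\eta_X^N)=f_0$$
for sufficiently divisible $N$. The various $\eta^N_X$ differ by torsion maps. Hence they are equal to one map $\eta_X$ for sufficiently divisible $N$.

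These maps satisfy (a), (b) and (c). They form a morphism of triangle functors which is invertible on $\Y$, hence everywhere. Any monoidal extension of $\eta$ equals $\eta^\Q$ modulo torsion and satisfies the displayed equation. This proves uniqueness.

\medskip
{\bf Step 5. Compatibility with tensor products.} The map $g=\eta_{X\otimes Y}-\eta_X\otimes\eta_Y$ is torsion by step 2. Choose $S$ and $f=\Phi(f_0)$ as in step 4, now for the triple $(X\otimes Y,\Phi Y,\Phi X)$. It suffices to prove $(f\otimes1)(1\otimes g)=0$. By (a), (b) and (c),
$$(f\otimes1)(1\otimes\eta_{X\otimes Y})=\Phi(f_0\otimes1)\,\eta_{S\otimes X\otimes Y}=\eta_{M[m]\otimes Y}(f_0\otimes1)=f_0\otimes\eta_Y.$$
On the other hand $f(1\otimes\eta_X)=f_0$, so $(f\otimes1)(1\otimes\eta_X\otimes\eta_Y)=f_0\otimes\eta_Y$ as well. \qed

\section{Main theorem}\label{sec-main}

\subsection{Main theorem and consequences}
Let $\k$ be a PID. Let $\Pi$ be the set of prime ideals of $\k$ which are minimal over $p\k$ for some prime number $p$. In positive characteristic, $\Pi=\{0\}$. In characteristic zero, $\Pi$ is the set of maximal ideals of positive residue characteristic. Localizing the $\hom$-modules of $\DD$ at $\p$ gives the corresponding category over $\k_\p$. So a monoidal autoequivalence $\Phi$ has localizations $\Phi_\p$.

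\begin{theorem}\label{thm-main}
Let $\k$ be a PID which does not contain $\Q$.
\begin{enumerate}
\item For every monoidal autoequivalence $\Phi$ of $\DD^b(\P)$ there are unique integers $a$ and $n_\p$, $\p\in\Pi$, with isomorphisms of monoidal triangle functors
$$\Phi_\p\simeq\Sigma^{a-n_\p}\circ L(-;n_\p).$$
\item The map $\Phi\mapsto(a,(n_\p))$ identifies the group of isomorphism classes of monoidal autoequivalences with the subgroup of $\Z\times\Z^\Pi$ where all the $n_\p$ have the same parity. In particular, if all the $n_\p$ equal $n$, then $\Phi\simeq\Sigma^{a-n}\circ L(-;n)$ over $\k$ itself.
\item An isomorphism between monoidal autoequivalences is unique up to a unit $t\in\k^\times$, acting by $t^d$ in degree $d$.
\end{enumerate}
If $\k$ is a PID containing $\Q$, then (3) still holds, and the group is $\Z\times\Z/2$, generated by $\Sigma$ and $\Theta$.
\end{theorem}

Taking homology, we obtain the concrete form of the theorem.

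\begin{corollary}
Let $\k$ be a PID of positive characteristic, or a discrete valuation ring of mixed characteristic. The monoidal autoequivalences of $\DD^b(\P)$ form a free abelian group with basis $\Sigma$ and $L(-;1)$. If $\Phi$ has invariants $(a,n)$ with $n\ge0$, then for $F\in\P$ of degree $d$ there are natural isomorphisms
$$H^i(\Phi F)(V)\simeq L_{(n-a)d-i}F(V;n).$$
\end{corollary}

The rest of this section proves theorem \ref{thm-main}. The \emph{height of} $\Phi$ is the height of the monoidal silting subcategory $\Phi(\Y)$.

\subsection{Heights of autoequivalences over a field}
Let $\k$ be a field of characteristic $p$, and let $q=p^r$. A monoidal autoequivalence $\Phi$ of height $h$ preserves $\NN_q$ and $\Ad_q$, and it sends $\P$ to $\HH^h$. By lemma \ref{lm-t} and \eqref{eq-lin},
\begin{equation}\label{eq-translate}
\Phi(I_q)\simeq I_q[h_q],\qquad\Phi(\T^{h'})=\T^{h'+h}.
\end{equation}
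In particular, heights add under composition. The height of $\Sigma$ is $h_q=q$. Since $I_q$ is additive, $L(-;n)$ has constant height $n$. By $(*)$, the height of $\Sigma^a\Theta^n$ is $aq-n(q-1)$.

For $X\in\DD_q$, consider the stable derived functors of Dold and Puppe:
$$\St_i(X)=H_{i+n}\big(L(X;n)(\k)\big)\qquad(n\gg0).$$
They form a homological functor with finite dimensional values. For functors $F,F'$ of positive degrees, the homology of $L(F\otimes F';n)$ lies in degrees at least $2n$. So $\St_*$ factors through $\QQ_q$. Also $\St_i(I_q)=0$ for $i\ne0$.

The graded space $\St_*(S^q)$ is the stable homology of the quotient $SP^q/SP^{q-1}$ of symmetric products of a sphere \cite{DP}. By Nakaoka's theorem \cite{Na} (see also \cite[Section 4]{MP}), its dual has as a basis the admissible Steenrod monomials of length $r$ which do not end with the Bockstein. For $r\ge2$, the number of these in a given degree is unbounded. For $r=1$ and $p$ odd, they are the $P^j$ and $\beta P^j$ with $j\ge1$. By \eqref{eq-kos} we deduce:
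\begin{enumerate}
\item[(N1)] if $r\ge2$, the sequence $\dim\St_i(\Gamma^q)$, $i\geq 0$, is unbounded;
\item[(N2)] if $p$ is odd and $i\ge0$, then $\St_i(\Gamma^p)\ne0$ exactly when $i\equiv0$ or $1$ modulo $2p-2$.
\end{enumerate}

\begin{proposition}\label{prop-field}
Over a field of characteristic $p$, the height of a monoidal autoequivalence has the form $h_q=aq-n(q-1)$ with $a,n\in\Z$.
\end{proposition}
\begin{proof}
Composing with a power of $\Sigma$, we may assume $h_1=0$. Let $q=p^r>1$, and assume that $h$ vanishes on the smaller powers of $p$. We show that $p-1$ divides $h_q$ if $r=1$, and that $h_q=0$ if $r\ge2$. This suffices: a power of $\Theta$ then makes $h_p$ zero, and the other values vanish by induction.

If $h_q=0$ there is nothing to prove. Replacing $\Phi$ by its inverse if necessary, we assume $h_q=-b<0$. By theorem \ref{thm-heights}, $\Phi$ preserves $\Y_d$ for $d<q$. So it permutes the indecomposable summands of the $\Gamma^\lambda$ with $\lambda\ne(q)$. These are the projective covers of the simple functors of degree $q$ other than $I_q$. Let $U$ be their sum, and put $X_j=\Phi^j\Gamma^q$ for $j\ge1$. We make three observations.

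First, $X_j\simeq\Gamma^q[-jb]$ in $\QQ_q$. Indeed, the object $G$ constructed in the proof of theorem \ref{thm-heights} for the height $jh$ is a sum of an object of $\add U$ and of copies of the indecomposable $X_j$. There is exactly one copy, since $\lin G$ is one-dimensional.

Second, $\RHom(U,X_j)\simeq\RHom(U,\Gamma^q)$. So all the composition factors of $H_*(X_j)$ other than $I_q$ lie in degree zero. Their number $c$ is the same as for $\Gamma^q$.

Third, $X_j$ has no homology in positive degrees. Otherwise its top homology would give a nonzero map $I_q[i]\to X_j$ with $i>0$. Applying $\Phi^{-j}$, we would get a nonzero map $I_q[i+jb]\to\Gamma^q$, which is impossible.

Thus the factors $I_q$ do not contribute to $\St_i(X_j)$ for $i\ge1$, and
$$\dim\St_{i+jb}(\Gamma^q)=\dim\St_i(X_j)\le c\cdot\max_C\dim\St_i(C),$$
where $C$ runs over the finitely many simple functors of degree $q$. Taking $1\le i\le b$ and all $j\ge1$, we see that the dimensions of the $\St_i(\Gamma^q)$ are bounded. By (N1), $r=1$.

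We may now assume that $p$ is odd. Here $c=1$, and we let $C$ be the only composition factor of $H_*(X_1)$ other than $I_p$. Since $\Phi(\otimes^p)\simeq\otimes^p$, the module $\Sch C$ is one-dimensional. So $C$ is either $\Lambda^p$ or the kernel of $\Gamma^p\to I_p$. For large $i$ we have $\St_{i+b}(\Gamma^p)\simeq\St_i(C)$, which is $\St_{i-p+1}(\Gamma^p)$ in the first case and $\St_i(\Gamma^p)$ in the second. By (N2), $p-1$ divides $b$.
\end{proof}

\subsection{Autoequivalences of height zero}
Let $\k$ be a PID again, and let $\Phi$ satisfy $h_1=0$. Then $\Phi I$ lies in $\add I$ and has endomorphism ring $\k$, so $\Phi I\simeq I$. Hence $\Phi$ induces automorphisms of the algebras $\mathrm{End}(\otimes^d)=\k\Si_d$. By monoidality they send each simple transposition $s_i$ to $x+ys_i$, for fixed $x\in\k$ and $y\in\k^\times$. The braid relation gives $x^2y(s_1-s_2)=0$, so $x=0$. Then $s_1^2=1$ gives $y=\pm1$.

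We call $y$ the \emph{sign} of $\Phi$. It is multiplicative and unchanged by localization. The sign of $\Theta$ is $-1$ \cite[Section 3]{T1}.

\begin{proposition}\label{prop-zero}
A monoidal autoequivalence of height zero and sign $1$ is isomorphic to the identity. If $\k$ does not contain $\Q$, height zero implies sign $1$.
\end{proposition}
\begin{proof}
By theorem \ref{thm-heights}, $\Phi(\Y)=\Y$. If the sign is $1$, applying $\Phi$ to morphisms gives an equivariant monoidal isomorphism $\Sch\simeq\Sch\circ\Phi$ on $\Y$. As $\Sch$ is monoidal and fully faithful on $\Y$, it comes from a monoidal isomorphism $\Id\simeq\Phi$ on $\Y$. Theorem \ref{thm-ext} extends it to $\DD$.

Suppose that a prime number $p$ is not invertible in $\k$, and that the sign is $-1\ne1$. Then the Young module $\Sch(\Phi\Gamma^p)$ is the sign representation. It receives no nonzero map from $\k[\Si_p/\Si_\lambda]$ unless $\Si_\lambda$ is trivial. So it is projective over $\k\Si_p$. But in characteristic $p$ there is no one-dimensional projective representation of $\Si_p$.
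\end{proof}

\subsection{Proof of theorem \ref{thm-main}}
We begin with (3). A monoidal automorphism of the identity acts on $I$ by a unit $t$. So it acts by $t^d$ on $\otimes^d$ and on its subfunctors $\Gamma^\lambda$. The uniqueness in theorem \ref{thm-ext} gives (3).

If $\k$ contains $\Q$, a height is just the integer $h_1$, and the last assertion follows from proposition \ref{prop-zero}. From now on $\k$ does not contain $\Q$. A height then consists of $h_1$ and of integers $h_q(\p)$, for $\p\in\Pi$ and $q>1$ a power of the residue characteristic of $\p$.

\medskip
{\bf Step 1. The local form.} Let $\Phi$ have height $h$, and put $a=h_1$. It restricts to a monoidal equivalence $\Y\simeq\T^h$. By theorem \ref{thm-heights}(2), the $\hom$-modules on both sides commute with base change. Tensor them with $\kappa(\p)$ and pass to idempotent completions. We get a monoidal equivalence between the corresponding subcategories over $\kappa(\p)$. By theorem \ref{thm-heights}(2) again, it extends to a monoidal autoequivalence over this field. Proposition \ref{prop-field} gives
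\begin{equation}\label{eq-height}
h_q(\p)=aq-n_\p(q-1)
\end{equation}
for a unique integer $n_\p$. So $\Phi_\p$ and $\Sigma^a\Theta^{n_\p}$ have the same height. They therefore send $\Y$ to the same subcategory, and they are isomorphic by proposition \ref{prop-zero}. With $(*)$, this proves (1).

\medskip
{\bf Step 2. Injectivity and parity.} By (1) and the additivity of heights over fields, the map in (2) is a homomorphism. It is injective by proposition \ref{prop-zero}. The sign of $\Sigma^{-a}\Phi$ equals $(-1)^{n_\p}$ for every $\p\in\Pi$. If $\Pi$ has more than one element, then $\k$ has characteristic zero, so all the $n_\p$ have the same parity.

\medskip
{\bf Step 3. Surjectivity.} In positive characteristic, the functors $\Sigma^a\Theta^n$ suffice. In characteristic zero, they reduce us to the case where $a=0$ and all the $n_\p$ are even. Then \eqref{eq-height} defines a height $h$. Put $n_\p=0$ for the maximal ideals outside $\Pi$.

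At each maximal ideal $\p$, the localization of $\T^h$ is $\Theta^{n_\p}\Y$, up to adding summands. The functor $\Theta^{n_\p}$ has sign $1$, so it fixes $\otimes^d$ together with its action of $\Si_d$. Thus, locally, $\Sch$ is fully faithful on $\T^h$ and its image generates the Young modules under sums and summands.

Both properties are local. For the second, note that a finitely generated module $M$ lies in $\add M'$ exactly when composition $\hom(M',M)\otimes\hom(M,M')\to\mathrm{End}(M)$ is onto. As $\T^h$ is idempotent complete, $\Sch$ is a monoidal equivalence from $\T^h$ to the Young modules. We obtain a monoidal equivalence $\Y\simeq\T^h$. The composite
$$\DD=\KK^b(\Y)\simeq\KK^b(\T^h)\simeq\DD$$
is a monoidal autoequivalence of height $h$. \qed

\section{Applications}\label{sec-app}

\subsection{Monoidal categories derived equivalent to $\P$}
All categories and equivalences below are $\k$-linear.

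\begin{corollary}\label{cor-partners}
Let $\k$ be a PID, and let $\mathcal A$ be an idempotent complete additive monoidal category. There is a monoidal triangle equivalence $\KK^b(\mathcal A)\simeq\DD^b(\P)$ if and only if $\mathcal A$ is monoidally equivalent to some $\T^h$. Moreover, $\T^h$ and $\T^{h'}$ are monoidally equivalent if and only if $h'-h$ has the form \eqref{eq-height}, with $a=h'_1-h_1$ and with all the $n_\p$ of the same parity.
\end{corollary}
\begin{proof}
The image of $\mathcal A$ is monoidal silting, so the first assertion is theorem \ref{thm-heights}. By the same theorem, a monoidal equivalence $\T^h\simeq\T^{h'}$ extends to a monoidal autoequivalence of $\DD$. By theorem \ref{thm-main}(1), and by \eqref{eq-translate} over the residue fields, a monoidal autoequivalence translates all heights by its own height. Theorem \ref{thm-main}(2) lists these translations.
\end{proof}

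\begin{corollary}
Let $\k$ be a field of characteristic $p$. Consider the abelian monoidal categories with exact tensor product whose bounded derived category is monoidally triangle equivalent to $\DD^b(\P)$. Up to monoidal equivalence, they are classified by
$$\Big(\prod_{r\ge0}\Z\Big)\Big/\big\langle(1)_{r\ge0},\,(p^r)_{r\ge0}\big\rangle\;\simeq\;\Z/(p-1)\times\prod_{r\ge2}\Z.$$
Each of them has enough projectives and admits a symmetry.
\end{corollary}
\begin{proof}
By theorem \ref{thm-heights}(3), such a category is equivalent to some $\HH^h$. Conversely, $\HH^h$ has enough projectives, which form $\T^h$. In each degree it is the module category of an algebra derived equivalent to a Schur algebra, so it has finite global dimension. Hence $\DD^b(\HH^h)\simeq\KK^b(\T^h)\simeq\DD$. A monoidal equivalence of hearts restricts to their projectives, and an autoequivalence sending $\T^h$ to $\T^{h'}$ sends $\HH^h$ to $\HH^{h'}$. So corollary \ref{cor-partners} applies.
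\end{proof}

\subsection{An example: factoring Ringel duality}
Let $\k$ be a field of odd characteristic $p$. For $0\le j\le p-1$, let $\T(j)$ be the subcategory of height
$$h_q=j\,\frac{q-1}{p-1}.$$
Then $\T(0)$ consists of the projective functors, and $\T(p-1)=\Theta^{-1}\Y$ consists of the summands of sums of the $\Lambda^\lambda$. So Ringel duality is a composite of $p-1$ monoidal derived equivalences, all of which change the height by the same amount. By corollary \ref{cor-partners}, the monoidal categories $\T(0),\dots,\T(p-2)$ are pairwise inequivalent.

In degree $p$ they are given by the Weyl functors of hook shape:
$$\T(j)_p=\add\big(\otimes^p\oplus\,W_{(p-j,1^j)}\big).$$
Indeed, in step 1 of the proof of theorem \ref{thm-heights} we have $\add U=\add\otimes^p$, and $\otimes^p$ is both projective and injective. The truncated Koszul complex
$$0\to\Gamma^p\to\Gamma^{p-1}\otimes\Lambda^1\to\dots\to\Gamma^{p-j}\otimes\Lambda^j\to W_{(p-j,1^j)}\to0$$
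shows that $W_{(p-j,1^j)}\simeq\Gamma^p[j]$ in $\QQ_p$. So we may take this functor as the object $G$.

\end{document}
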